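\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}

\title[Deformed derived McKay correspondence for $A_n$]
{A Short Proof of the Deformed Derived McKay Correspondence for $A_n$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the minimal resolution of a surface singularity of type $A_n$, and let $S = k[u,v] \# \mathbf Z/(n+1)$.
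Kawamata proved that the derived equivalence of $X$ and $S$ extends to their non-commutative deformations
$\mathcal X$ and $\mathcal S$ over a polynomial ring.
We give a short proof.
Up to Morita equivalence, the charts of $\mathcal X$ arise by inverting arrows in the quiver of $\mathcal S$.
We show that the resulting two-term \v Cech complex is an equivalence by cancelling the charts one at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to simplify the proof of a theorem of Kawamata \cite{An} on non-commutative (NC) deformations of the
derived McKay correspondence.

Let $k = \mathbf C$ and $n \ge 1$.
Let a generator $g$ of $G = \mathbf Z/(n+1)$ act on $k[u,v]$ by $u \mapsto \zeta u$ and $v \mapsto \zeta^{-1}v$,
where $\zeta = e^{2\pi \sqrt{-1}/(n+1)}$.
The quotient $Y = k^2/G$ has two crepant resolutions: the minimal resolution $X$ is a commutative one (CCR), and
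$S = k[u,v] \# G$ is a non-commutative one (NCCR).
They are derived equivalent by \cite{KV}.

Both have deformations with $n+1$ parameters.
The deformation $\mathcal S$ of $S$ is the algebra of Crawley-Boevey and Holland \cite{CBH}.
The deformation $\mathcal X$ of $X$ is an NC scheme glued from $n+1$ Weyl algebras.
These explicit families are the semi-universal NC deformations of \cite{An}, and we recall them in \S 2.
We prove the main theorem of that paper:

\begin{Thm}[\cite{An} Theorem 1.1]\label{main}
Let $\mathcal X$ and $\mathcal S$ be the semi-universal NC deformations of the CCR and the NCCR of $Y$, defined over
$k[t_0,\dots,t_n]$ and $k[s_0,\dots,s_n]$.
Identify both base rings with one ring $B$ by the linear coordinate change \eqref{change}.
Then there is a $B$-linear equivalence of triangulated categories
\[
D^b(\coh(\mathcal X)) \cong D^b(\textup{mod-}\mathcal S).
\]
\end{Thm}

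Here $\text{mod-}\mathcal S = \coh(\mathcal S)$ is the category of finitely generated right $\mathcal S$-modules.
We write $\text{Mod-}\mathcal S$ for the category of all right modules.

The proof in \cite{An} starts from a sum $\mathcal T$ of divisorial sheaves on $\mathcal X$, and has three main parts.
The vanishing of $\Ext^1(\mathcal T, \mathcal T)$ is proved by a nested induction on monomials.
A homomorphism $\mathcal S \to \End(\mathcal T)$ is written down, and its injectivity and surjectivity are proved by
separate arguments on leading terms.
Generation and finiteness are deduced from a Serre type vanishing theorem and exact sequences of divisorial sheaves.

We start from $\mathcal S$ instead.
Inverting suitable arrows in its quiver gives algebras $\mathcal S_i$ and $\mathcal S_{i,i+1}$, which are matrix
algebras over the charts of $\mathcal X$ and their overlaps.
So a quasi-coherent module $M$ on $\mathcal X$ gives a two-term complex of $\mathcal S$-modules
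\[
\Delta: \bigoplus_{i=0}^n M_i \to \bigoplus_{i=0}^{n-1} M_{i,i+1}.
\]
Formal arguments reduce the theorem to two statements:
\begin{enumerate}
\item $0 \to \mathcal S \to \bigoplus \mathcal S_i \to \bigoplus \mathcal S_{i,i+1} \to 0$ is exact.
\item If $\Delta$ is bijective, then $M = 0$.
\end{enumerate}
Both are proved by showing that each chart maps bijectively to an adjacent overlap, so that all terms but one cancel.
In (1) this holds in each degree for the grading $\deg(u,v) = (1,-1)$.
In (2) it holds because an arrow which acts invertibly on the target of $\Delta$ does so on the source.
Statement (1) replaces the first two parts of the original proof at once.
Statement (2), with a short retract argument, replaces the third.
We need no divisorial sheaves, no Serre vanishing and no induction on leading terms, and we use no result of \cite{An}.

Several ingredients are not new.
The definition of $\mathcal X$, the coordinate change and the use of a two-term \v Cech complex are taken from \cite{An},
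and our functor comes from the same tilting module (Remark \ref{same}).
Normalizing the arrows of a spanning tree is the usual way to find charts on moduli of quiver representations
(see e.g.\ \cite{DJ} \S 6).
Affine charts of a quiver algebra itself are studied by Lau, Nan and Tan \cite{LNT}.
Hong, Lau and Tan \cite{HLT} use Floer theory to compare the deformed preprojective algebra with the charts of
$\mathcal X$, and recover their gluing and the tilting module.
We therefore claim no novelty for the description in \S 3, which we prove directly.
The splitting by degree in (1) is modelled on the familiar \v Cech calculation on $\mathbf P^1$,
and the formal arguments are those of tilting theory (\cite{Bondal}, \cite{Rickard}, \cite{TU}).
Among related results, \cite{formal} extends arbitrary tilting equivalences along NC deformations over Artin local rings,
which does not cover the polynomial base of Theorem \ref{main}, and \cite{CS} treats $q$-deformations of type $A$.

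\vskip 1pc

The paper is organized as follows.
We recall $\mathcal X$ and $\mathcal S$ in \S 2, and recover $\mathcal X$ from $\mathcal S$ in \S 3.
We study the \v Cech complex and prove (1) and (2) in \S 4.
Theorem \ref{main} is deduced in \S 5.

\section{NC deformations $\mathcal X$ and $\mathcal S$}

We recall the two sides of the correspondence.
Let $B = k[t_0,\dots,t_n]$, and let
\[
I = \{0,\dots,n\} \cup \{(0,1),\dots,(n-1,n)\},
\]
ordered by $i < (i,i+1)$ and $i+1 < (i,i+1)$.

\begin{Defn}
The NC scheme $\mathcal X = (\mathcal R_{\lambda})_{\lambda \in I}$ is the diagram of $B$-algebras
\[
\mathcal R_i = B\langle x_i,y_i \rangle/(x_iy_i - y_ix_i - t_0), \qquad \mathcal R_{i,i+1} = \mathcal R_i[x_i^{-1}],
\]
where $\mathcal R_i \to \mathcal R_{i,i+1}$ is the natural map and $\mathcal R_{i+1} \to \mathcal R_{i,i+1}$ is given by
\begin{equation}\label{glue}
x_{i+1} = x_i^2y_i + t_{i+1}x_i, \qquad y_{i+1} = x_i^{-1}.
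\end{equation}
\end{Defn}

\begin{Defn}
Let $(A_{\lambda})_{\lambda \in I}$ be a diagram of rings.
A {\em quasi-coherent module} $M$ on it is a family of right $A_{\lambda}$-modules $M_{\lambda}$ with
$A_{\lambda}$-linear {\em restriction maps} $M_{\lambda} \to M_{\mu}$ for $\lambda < \mu$, such that the induced maps
$M_{\lambda} \otimes_{A_{\lambda}} A_{\mu} \to M_{\mu}$ are bijective.
It is {\em coherent} if every $M_{\lambda}$ is finitely generated.
Morphisms are families of module homomorphisms which commute with restriction.
\end{Defn}

No cocycle condition appears, since $I$ has no chain $\lambda < \mu < \nu$.

On the other side, let
\[
\mathcal S = k[s_0,\dots,s_n]\langle u,v \rangle \# G/(uv - vu - s), \qquad s = \sum_{l=0}^n s_lg^l,
\]
where $gu = \zeta ug$ and $gv = \zeta^{-1}vg$.
The elements $e_j = \frac 1{n+1}\sum_l \zeta^{jl}g^l$ for $j \in \mathbf Z/(n+1)$ are orthogonal idempotents with sum $1$,
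and $s = \sum_j w_je_j$ for $w_j = \sum_l \zeta^{-jl}s_l$.
We identify $k[s_0,\dots,s_n] = k[w_0,\dots,w_n]$ with $B$ by the invertible linear change
\begin{equation}\label{change}
w_j = t_0 + t_j \quad (1 \le j \le n), \qquad w_0 + \dots + w_n = t_0.
\end{equation}

The commutation rules with $g$ are equivalent to $e_ju = ue_{j+1}$ and $ve_j = e_{j+1}v$.
We put
\[
\alpha_j = e_jue_{j+1}, \qquad \beta_j = e_{j+1}ve_j.
\]
Then $\mathcal S$ is the path algebra over $B$ of the doubled cyclic quiver with vertices $e_j$ and arrows
$\alpha_j, \beta_j$, modulo the relations
\begin{equation}\label{preproj}
\alpha_j\beta_j - \beta_{j-1}\alpha_{j-1} = w_je_j \qquad (j \in \mathbf Z/(n+1)).
\end{equation}

We use two standard facts of ring theory.

(a) Let $A' = A[z;\tau,\delta]$ be an Ore extension, where $za = \tau(a)z + \delta(a)$ and $\tau$ is an automorphism.
Then the powers of $z$ are a basis of $A'$ over $A$ on either side.
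If $A$ is Noetherian of finite global dimension, then so is $A'$ (\cite{MR} \S 1.2, Theorems 1.2.9 and 7.5.3).

(b) If the powers of a non-zero-divisor $x \in A$ form a left and right Ore set, then $A[x^{-1}]$ is flat over $A$
on either side, and $M \otimes_A A[x^{-1}]$ is the module $M[x^{-1}]$ of fractions $mx^{-l}$ (\cite{MR} \S 2.1).

Fact (b) applies to $x_i$ and to $y_i$ in $\mathcal R_i$, because $\text{ad}(x_i)$ and $\text{ad}(y_i)$ are
locally nilpotent.

\begin{Lem}\label{basis}
$\mathcal R_i$ and $\mathcal S$ are Noetherian of finite global dimension.
They have $B$-bases $\{x_i^ly_i^m\}$ and $\{u^lg^jv^m\}$, where $l,m \ge 0$ and $0 \le j \le n$.
Allowing $l \in \mathbf Z$ gives bases of $\mathcal R_i[x_i^{-1}]$ and $\mathcal S[u^{-1}]$.
Allowing $m \in \mathbf Z$ instead gives bases of $\mathcal R_i[y_i^{-1}]$ and $\mathcal S[v^{-1}]$.
\end{Lem}

\begin{proof}
The ring $B[u] \# G$ is an Ore extension of $BG \cong B^{n+1}$, and $\mathcal S = (B[u] \# G)[v;\tau,\delta]$ with
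$\tau(u) = u$, $\tau(g) = \zeta g$, $\delta(u) = -s$ and $\delta(g) = 0$.
Here $\delta$ is well defined because $s$ commutes with $g$.
It extends by $\delta(u^{-1}) = u^{-1}su^{-1}$, and $\mathcal S[u^{-1}] = (B[u^{\pm 1}] \# G)[v;\tau,\delta]$.
So we can apply (a).
For $\mathcal S[v^{-1}]$ we exchange the roles of $u$ and $v$.
The case of $\mathcal R_i$ is the same, with $G$ trivial and $s = t_0$.
\end{proof}

\section{Comparison of $\mathcal X$ and localizations of $\mathcal S$}

We recover $\mathcal X$ from the quiver of $\mathcal S$.
To {\em invert} an arrow $\gamma = e_j\gamma e_{j'}$ means to adjoin a generator $\gamma^{-1} = e_{j'}\gamma^{-1}e_j$
with the relations $\gamma\gamma^{-1} = e_j$ and $\gamma^{-1}\gamma = e_{j'}$.

\begin{Defn}
We put
\[
\begin{aligned}
\mathcal S_i &= \mathcal S[\alpha_0^{-1},\dots,\alpha_{i-1}^{-1},\beta_{i+1}^{-1},\dots,\beta_n^{-1}] &&(0 \le i \le n), \\
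\mathcal S_{i,i+1} &= \mathcal S[\alpha_0^{-1},\dots,\alpha_i^{-1},\beta_{i+1}^{-1},\dots,\beta_n^{-1}] &&(-1 \le i \le n).
\end{aligned}
\]
\end{Defn}

Thus $\mathcal S_{i,i+1} = \mathcal S_i[\alpha_i^{-1}]$ and $\mathcal S_{i-1,i} = \mathcal S_i[\beta_i^{-1}]$.
We obtain a diagram $(\mathcal S_{\lambda})_{\lambda \in I}$ with compatible homomorphisms
$\mathcal S \to \mathcal S_{\lambda}$.
The two extreme algebras
\[
\mathcal S_{-1,0} = \mathcal S[v^{-1}], \qquad \mathcal S_{n,n+1} = \mathcal S[u^{-1}]
\]
are not part of the diagram, but will be used in Proposition \ref{exact}.

Fix $0 \le i \le n$.
The arrows inverted in $\mathcal S_i$ form a spanning tree of the quiver.
The path in this tree from $0$ to $j$ is
\[
p_j = \begin{cases} \alpha_0\alpha_1 \cdots \alpha_{j-1} &(0 \le j \le i), \\
\beta_n\beta_{n-1} \cdots \beta_j &(i < j \le n+1), \end{cases}
\]
where an empty product means $e_0$.
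The elements $p_j^{-1}p_{j'}$ for $0 \le j,j' \le n$ form a full set of matrix units in $\mathcal S_i$.

\begin{Prop}\label{chart}
(1) There is an isomorphism $\mathcal R_i \cong e_0\mathcal S_ie_0$ given by
\begin{equation}\label{xy}
x_i = \alpha_0 \cdots \alpha_i(\beta_n \cdots \beta_{i+1})^{-1}, \qquad
y_i = \beta_n \cdots \beta_i(\alpha_0 \cdots \alpha_{i-1})^{-1}.
\end{equation}
With respect to the above matrix units, we have
\begin{gather*}
\mathcal S_i = \Mat_{n+1}(\mathcal R_i), \\
\mathcal S_{i,i+1} = \Mat_{n+1}(\mathcal R_i[x_i^{-1}]), \qquad \mathcal S_{i-1,i} = \Mat_{n+1}(\mathcal R_i[y_i^{-1}]).
\end{gather*}

(2) The diagram $(e_0\mathcal S_{\lambda}e_0)_{\lambda \in I}$ is isomorphic to $\mathcal X$.
In particular $\mathcal R_{i,i+1} = \mathcal R_{i+1}[y_{i+1}^{-1}]$.
\end{Prop}

\begin{proof}
(1) Let $A$ be the $B$-algebra with generators $a_0,\dots,a_n,b_0,\dots,b_n$ and relations
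\[
a_j = 1 \ \ (j < i), \qquad b_j = 1 \ \ (j > i), \qquad a_jb_j - b_{j-1}a_{j-1} = w_j \ \ (j \in \mathbf Z/(n+1)).
\]
By \eqref{preproj}, there are homomorphisms
\[
\begin{aligned}
&\mathcal S_i \to \Mat_{n+1}(A), && e_j \mapsto E_{j,j}, \quad \alpha_j \mapsto a_jE_{j,j+1}, \quad
\beta_j \mapsto b_jE_{j+1,j}, \\
&A \to e_0\mathcal S_ie_0, && a_j \mapsto p_j\alpha_jp_{j+1}^{-1}, \quad b_j \mapsto p_{j+1}\beta_jp_j^{-1},
\end{aligned}
\]
where the $E_{j,j'}$ are the standard matrix units, indexed modulo $n+1$.
The second, extended by $E_{j,j'} \mapsto p_j^{-1}p_{j'}$, is inverse to the first, as one sees on generators.

We simplify the presentation of $A$.
The relations involving $w_1,\dots,w_n$ read
\[
b_{j-1} = a_jb_j - w_j \quad (1 \le j \le i), \qquad a_j = b_{j-1}a_{j-1} + w_j \quad (i < j \le n).
\]
They successively eliminate $b_{i-1},\dots,b_0$ and $a_{i+1},\dots,a_n$, leaving the generators $a_i,b_i$.
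The remaining relation can be replaced by the sum of all $n+1$ of them, namely $\sum_j (a_jb_j - b_ja_j) = t_0$.
For $j \ne i$, one of $a_j,b_j$ is $1$, so this is $a_ib_i - b_ia_i = t_0$.
Hence $A = \mathcal R_i$ with $x_i = a_i$ and $y_i = b_i$, which gives \eqref{xy}.
Finally, inverting $\alpha_i = x_iE_{i,i+1}$ or $\beta_i = y_iE_{i+1,i}$ amounts to inverting $x_i$ or $y_i$.

(2) We have to check \eqref{glue} in $e_0\mathcal S_{i,i+1}e_0$ for $0 \le i < n$.
The equality $y_{i+1} = x_i^{-1}$ is visible from \eqref{xy}.
For $q = \alpha_0 \cdots \alpha_i$, we have
\[
x_{i+1}y_{i+1} - x_iy_i = q(\alpha_{i+1}\beta_{i+1} - \beta_i\alpha_i)q^{-1} = t_0 + t_{i+1}.
\]
Multiplying by $x_i$ on the right, we obtain
\[
x_{i+1} = x_i(y_ix_i + t_0) + t_{i+1}x_i = x_i^2y_i + t_{i+1}x_i. \qedhere
\]
\end{proof}

\begin{Cor}\label{Morita}
The functor $(M_{\lambda}) \mapsto (M_{\lambda}e_0)$ is a $B$-linear equivalence from the category of quasi-coherent
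(resp.\ coherent) modules on $(\mathcal S_{\lambda})$ to $\Qcoh(\mathcal X)$ (resp.\ $\coh(\mathcal X)$).
\end{Cor}

\begin{proof}
For each $\lambda$, the functor $M_{\lambda} \mapsto M_{\lambda}e_0$ is a Morita equivalence.
For $\lambda < \mu$, the matrix units of $\mathcal S_{\lambda}$ identify $\mathcal S_{\lambda} \to \mathcal S_{\mu}$ with
$\Mat_{n+1}(\mathcal R_{\lambda}) \to \Mat_{n+1}(\mathcal R_{\mu})$.
Hence the natural map $M_{\lambda}e_0 \otimes_{\mathcal R_{\lambda}} \mathcal R_{\mu} \to
(M_{\lambda} \otimes_{\mathcal S_{\lambda}} \mathcal S_{\mu})e_0$ is bijective, and the gluing data on the two sides correspond.
\end{proof}

\section{$\Qcoh(\mathcal X)$ and the \v Cech complex}

We first record two formal lemmas, and then prove statements (1) and (2) of the introduction.

\subsection{Coherent submodules}

By Proposition \ref{chart} (2), all the maps in the diagram $\mathcal X$ are Ore localizations of Noetherian rings,
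hence flat.
So $\Qcoh(\mathcal X)$ is an abelian category, in which kernels, cokernels and direct limits are taken componentwise.
Coherent modules are Noetherian, and are closed under submodules, quotients and extensions.

\begin{Lem}\label{sub}
(1) Every $M \in \Qcoh(\mathcal X)$ is the directed union of its coherent submodules,
and $\Qcoh(\mathcal X)$ has enough injectives.

(2) A bounded complex $K$ in $\Qcoh(\mathcal X)$ with coherent cohomology has a subcomplex $L$ with coherent terms
such that $L \to K$ is a quasi-isomorphism.

(3) The natural functors $D^b(\coh(\mathcal X)) \to D^b(\Qcoh(\mathcal X))$ and
$D^b(\textup{mod-}\mathcal S) \to D^b(\textup{Mod-}\mathcal S)$ are fully faithful.
\end{Lem}

\begin{proof}
(1) We clear denominators along the chain, as in \cite{An} \S 4.2.
Let $m_i \in M_i$.
If $i < n$, its restriction to $M_{i,i+1} = M_{i+1}[y_{i+1}^{-1}]$ has the form $m_{i+1}y_{i+1}^{-l}$.
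Thus $m_i$ and $m_{i+1}$ generate the same submodule of $M_{i,i+1}$.
Continuing in both directions, we obtain $m_0,\dots,m_n$.
By flatness, the $m_j\mathcal R_j$ glue to a coherent submodule containing $m_i$.
This proves the first assertion.
So $\Qcoh(\mathcal X)$ has a set of generators and exact direct limits.
Any such abelian category has enough injectives (\cite{Grothendieck} Th\'eor\`eme 1.10.1).

(2) By descending induction on $p$, choose a coherent submodule $L^p \subset d^{-1}(L^{p+1})$ so large that
$dL^p = L^{p+1} \cap dK^p$ and $L^p \cap \Ker(d) \to H^p(K)$ is surjective.
This is possible by (1), since $L^{p+1} \cap dK^p$ and $H^p(K)$ are Noetherian.
The two conditions make $H^*(L) \to H^*(K)$ injective and surjective, respectively.

(3) By (2), any quasi-isomorphism $K \to M$ of bounded complexes, where $M$ has coherent terms, restricts to a
quasi-isomorphism $L \to M$, where $L$ has coherent terms.
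So the fractions which define morphisms from $M$, and the equalities between them, can be realized by coherent complexes.
The same proof works for modules over the Noetherian ring $\mathcal S$.
\end{proof}

\subsection{\v Cech complex}

From now on we use Corollary \ref{Morita} to regard objects of $\Qcoh(\mathcal X)$ as modules on $(\mathcal S_{\lambda})$.
In particular every component $M_{\lambda}$ is a right $\mathcal S$-module.

\begin{Defn}
The {\em \v Cech complex} of $M \in \Qcoh(\mathcal X)$ is the homomorphism of $\mathcal S$-modules
\[
\Delta: C^0(M) = \bigoplus_{i=0}^n M_i \to C^1(M) = \bigoplus_{i=0}^{n-1} M_{i,i+1}, \qquad
(m_i) \mapsto (m_i - m_{i+1}),
\]
where we omit the restriction maps from the notation.
We put $\Gamma(M) = \Ker(\Delta)$.
\end{Defn}

The functors $C^0$ and $C^1$ are exact.
Let $\mathcal T = (\mathcal S_{\lambda})_{\lambda \in I}$.
It is a coherent module with a left action of $\mathcal S$.
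For a right $\mathcal S$-module $P$, we have a quasi-coherent module
$P \otimes_{\mathcal S} \mathcal T = (P \otimes_{\mathcal S} \mathcal S_{\lambda})$.
A morphism from it to $M$ is a compatible family of $\mathcal S$-linear maps $P \to M_{\lambda}$, so that
\begin{equation}\label{adj}
\Hom_{\mathcal X}(P \otimes_{\mathcal S} \mathcal T, M) = \Hom_{\mathcal S}(P, \Gamma(M)).
\end{equation}

\begin{Lem}\label{inj}
If $J \in \Qcoh(\mathcal X)$ is injective, then $\Delta: C^0(J) \to C^1(J)$ is surjective.
\end{Lem}

\begin{proof}
Let $c = (c_i) \in C^1(J)$.
We define an extension $0 \to J \to N \to \mathcal T \to 0$ by $N_{\lambda} = J_{\lambda} \oplus \mathcal S_{\lambda}$,
with the restriction maps
\[
\begin{aligned}
&N_i \to N_{i,i+1}, && (m,r) \mapsto (m - c_ir, r), \\
&N_{i+1} \to N_{i,i+1}, && (m,r) \mapsto (m,r).
\end{aligned}
\]
These maps are triangular, so $N$ is quasi-coherent.
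The extension splits since $J$ is injective.
A splitting sends $1 \in \mathcal S_i$ to some $(m_i,1)$, and compatibility with restriction means $m_i - c_i = m_{i+1}$.
Thus $c = \Delta((m_i))$.
\end{proof}

\subsection{Cohomology of $\mathcal T$}

The following proposition contains both the tilting property of $\mathcal T$ and the calculation of its endomorphisms.

\begin{Prop}\label{exact}
The sequence of $\mathcal S$-bimodules
\[
0 \to \mathcal S \to \bigoplus_{i=0}^n \mathcal S_i \xrightarrow{\Delta} \bigoplus_{i=0}^{n-1} \mathcal S_{i,i+1} \to 0
\]
is exact.
\end{Prop}

\begin{proof}
All the algebras and maps are graded by $\deg \alpha_j = 1$ and $\deg \beta_j = -1$, with $B$ and the $e_j$ in degree $0$.
Fix $0 \le i \le n$.
By \eqref{xy} we have $\deg x_i = n+1 = -\deg y_i$, while all the $\deg p_j$ lie in the interval $[i-n,i]$.
By Lemma \ref{basis} and Proposition \ref{chart}, the elements
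\[
p_j^{-1}x_i^ly_i^mp_{j'} \qquad (l,m \ge 0, \ \ 0 \le j,j' \le n)
\]
form a basis of $\mathcal S_i$, and we obtain a basis of $\mathcal S_{i,i+1}$ by adding those with $l < 0 \le m$.
The added elements have degree at most $-(n+1) + n < 0$.
Hence $\mathcal S_i \to \mathcal S_{i,i+1}$ is bijective in each degree $d \ge 0$.
So is $\mathcal S \to \mathcal S[u^{-1}] = \mathcal S_{n,n+1}$, because $u^lg^jv^m$ has negative degree for $l < 0 \le m$.
The last map factors through $\mathcal S_n$, so $\mathcal S \to \mathcal S_n$ is also bijective in degree $d \ge 0$.

It follows that, in degree $d \ge 0$, the equations $m_i - m_{i+1} = c_i$ have a unique solution $m_{n-1},\dots,m_0$
for any given $c_0,\dots,c_{n-1}$ and $m_n$.
Thus $\Delta$ is surjective in degree $d$, and its kernel projects isomorphically onto the degree $d$ part of
$\mathcal S_n$, which is that of $\mathcal S$.
This is the exactness in degree $d \ge 0$.

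For $d \le 0$ we start from the other end.
The bases of $\mathcal S_{i-1,i}$ and $\mathcal S[v^{-1}]$ are obtained from those of $\mathcal S_i$ and $\mathcal S$
by adding the elements with $m < 0 \le l$, and these have positive degree.
Hence $\mathcal S_i \to \mathcal S_{i-1,i}$ and $\mathcal S \to \mathcal S[v^{-1}] = \mathcal S_{-1,0}$ are bijective in
degree $d$, and so is $\mathcal S \to \mathcal S_0$.
Now the $c_i$ and $m_0$ determine a unique solution $m_1,\dots,m_n$, and we conclude as before.
\end{proof}

\subsection{Generator}

Next we show that the \v Cech complex detects every non-zero module.

\begin{Prop}\label{generator}
Let $M \in \Qcoh(\mathcal X)$.
If $\Delta: C^0(M) \to C^1(M)$ is bijective, then $M = 0$.
\end{Prop}

\begin{proof}
For $0 \le i \le n$, let
\[
\Delta_i: \bigoplus_{l=i}^n M_l \to \bigoplus_{l=i}^{n-1} M_{l,l+1}
\]
be the $\mathcal S$-linear map given by the same formula as $\Delta = \Delta_0$.
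Suppose that $\Delta_i$ is bijective for some $i < n$.

The arrow $\alpha_i$ is inverted in $\mathcal S_{l,l+1}$ for every $l \ge i$.
So it acts invertibly on the target $N$ of $\Delta_i$, in the sense that it maps $Ne_i$ bijectively to $Ne_{i+1}$.
Therefore it acts invertibly on the source, and on its direct summand $M_i$.
Then $x_i = p_i\alpha_ip_{i+1}^{-1}$ acts bijectively on $M_ie_0$, so that
$M_ie_0 = (M_ie_0)[x_i^{-1}] = M_{i,i+1}e_0$.
Thus the restriction $M_i \to M_{i,i+1}$ is bijective.
The map $\Delta_i$ is block triangular, with this restriction and $\Delta_{i+1}$ on the diagonal.
Hence $\Delta_{i+1}$ is bijective.

By induction, $M_i \cong M_{i,i+1}$ for all $i < n$, and $\Delta_n: M_n \to 0$ is bijective.
So $M_n = 0$.
Since $M_{i+1} = 0$ implies $M_{i,i+1} = 0$ and hence $M_i = 0$, all the components vanish.
\end{proof}

\section{Derived equivalence}

We define $B$-linear triangulated functors
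\[
\begin{aligned}
&\Phi: D^b(\Qcoh(\mathcal X)) \to D^b(\text{Mod-}\mathcal S), &&
\Phi(M) = \text{Cone}\bigl(C^0(M) \xrightarrow{\Delta} C^1(M)\bigr)[-1], \\
&\Psi: D^b(\text{Mod-}\mathcal S) \to D^b(\Qcoh(\mathcal X)), && \Psi(P) = P \otimes_{\mathcal S} \mathcal T.
\end{aligned}
\]
Here $\Phi$ is well defined because $C^0$ and $C^1$ are exact.
For $\Psi$, we always represent objects by bounded complexes $P$ of projective modules.
This is possible because $\mathcal S$ has finite global dimension.

\begin{Thm}\label{equiv}
(1) $\Phi$ and $\Psi$ are mutually quasi-inverse equivalences.

(2) They restrict to equivalences between $D^b(\coh(\mathcal X))$ and $D^b(\textup{mod-}\mathcal S)$.
\end{Thm}

\begin{proof}
(1) Let $M \to J$ be a bounded below injective resolution.
The maps $\Gamma(J) \to \Phi(J) \leftarrow \Phi(M)$ are quasi-isomorphisms, the first by Lemma \ref{inj}.
Thus $\Phi = R\Gamma$, and \eqref{adj} shows that $\Psi$ is left adjoint to $\Phi$.
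The unit is the natural map $P \to \Gamma(P \otimes_{\mathcal S} \mathcal T) \subset \Phi\Psi(P)$.
It is a quasi-isomorphism, because tensoring Proposition \ref{exact} with $P$ gives an exact sequence of complexes
\[
0 \to P \to C^0(P \otimes_{\mathcal S} \mathcal T) \to C^1(P \otimes_{\mathcal S} \mathcal T) \to 0.
\]

Consequently the cone $N$ of the counit $\Psi\Phi(M) \to M$ satisfies $\Phi(N) \cong 0$.
This says that $\Delta: C^0(N) \to C^1(N)$ is a quasi-isomorphism, that is, $\Delta$ is bijective for each
cohomology module $H^p(N)$.
By Proposition \ref{generator}, we have $N \cong 0$.

(2) By Lemma \ref{sub} (3), both are full subcategories of the categories in (1).
An object of $D^b(\text{mod-}\mathcal S)$ is represented by a bounded complex of finitely generated projective modules,
so $\Psi$ sends it to $D^b(\coh(\mathcal X))$.
It remains to show that, if $\Psi(P)$ has coherent cohomology, then $P$ has finitely generated cohomology.
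We follow the usual proof that a compact object is perfect.

By adding complements with zero differential, we make $P$ a direct summand of a bounded complex $F$ of free modules.
Then $F$ is the directed union of its subcomplexes $F'$ spanned by finitely many basis elements, and $\Psi(F)$ is the
directed union of the $\Psi(F')$.
By Lemma \ref{sub} (2), there is a quasi-isomorphic coherent subcomplex $L \subset \Psi(P)$.
It is contained in some $\Psi(F')$, so the quasi-isomorphism $L \to \Psi(P)$ factors as
\[
L \to \Psi(F') \to \Psi(F) \to \Psi(P).
\]
Thus $\Psi(P)$ is a retract of $\Psi(F')$ in the derived category.
By (1), $P$ is a retract of $F'$, and its cohomology is finitely generated because $\mathcal S$ is Noetherian.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{Rem}\label{same}
(1) We have $\Phi = R\Hom_{\mathcal X}(\mathcal T, \bullet)$ by \eqref{adj}.
Under Corollary \ref{Morita}, $\mathcal T$ becomes the direct sum of the modules $(e_j\mathcal S_{\lambda}e_0)_{\lambda}$
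for $0 \le j \le n$.
On each chart the $j$-th summand is free with generator $p_j^{-1}$.
For $j \ge 1$, this generator changes only between the charts $j-1$ and $j$, by the factor $x_{j-1}^{-1}$.
So $\mathcal T$ is the tilting module $\mathcal R \oplus \bigoplus_{j=1}^n \mathcal R(-D_j)$ of \cite{An}.

(2) We never used that the $t_j$ are algebraically independent.
The proof works for any commutative Noetherian $k$-algebra $B$ of finite global dimension and any elements
$t_0,\dots,t_n \in B$.
Taking $B = k$, we obtain the equivalence for each member of the family.
\end{Rem}

\end{document}
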